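\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\leg}[1]{\left(\frac{#1}{q}\right)}

\title{\bf Character Sums with Shifted Primes beyond Karatsuba's Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\chi$ be a non-principal character modulo a prime $q$. Karatsuba gave a nontrivial bound for
$$\sum_{n\le N}\Lambda(n)\chi(n+a),\qquad q\nmid a,$$
when $N>q^{1/2+\varepsilon}$. We show that for almost all primes $q$ these sums have absolute value at most $0.97N$ for $q^{0.49}\le N\le q$, simultaneously for all $\chi$ and $a$. For such $q$ and every $a$ coprime to $q$, the numbers $p+a$ with $p\le q^{0.49}$ prime include a positive proportion both of quadratic residues and of nonresidues.
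\end{abstract}

\section{Introduction}

Let $q$ be a prime, $\chi$ a non-principal character modulo $q$, and $a$ an integer not divisible by $q$. This paper concerns the sums
$$
S_a(q;N)=\sum_{n\le N}\Lambda(n)\chi(n+a),
$$
where $\Lambda$ is the von Mangoldt function. They go back to Vinogradov's problem of finding quadratic residues and nonresidues among the shifted primes $p+a$; see the survey~\cite{Kar2}. Vinogradov~\cite{Vin} obtained a power saving for $N>q^{3/4+\varepsilon}$, and in 1970 Karatsuba~\cite{Kar} reached $N>q^{1/2+\varepsilon}$.

Much of the later work has aimed to approach Karatsuba's range for composite moduli. The exponent $8/9$ of Friedlander, Gong and Shparlinski~\cite{FGS} was lowered by Kerr to $5/6$ in~\cite{Kerr} (see also Rakhmonov~\cite{Rakh}) and to $3/4$ in~\cite{Kerr2}. For the Legendre symbol we know of no nontrivial bound below $q^{1/2}$ which is uniform in $a$, even for almost all $q$. Expanding $\chi(n+a)$ in Dirichlet characters and assuming the Generalised Riemann Hypothesis gives only $(Nq)^{1/2+o(1)}$. There has been recent progress on multiplicative functions at shifted primes~\cite{LWW,TPC}, but we are not aware of a version which allows a shift as large as $N^2$, as is needed here.

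We pass the exponent $1/2$ for all prime moduli outside a sparse set.

\begin{theorem}\label{thm:main}
There is a set $\cE$ of primes, with $O(Q^{0.99})$ elements up to $Q$, such that for every prime $q\notin\cE$, every non-principal character $\chi$ modulo $q$ and every $a$ coprime to $q$,
$$
|S_a(q;N)|\le 0.97N\qquad\text{for}\quad q^{0.49}\le N\le q .
$$
\end{theorem}

\begin{cor}\label{cor:least}
For all but $O(Q^{0.99})$ primes $q\le Q$, every $a$ coprime to $q$ and each $\sigma=\pm1$,
$$
\#\left\{p\le N:\ \leg{p+a}=\sigma\right\}\ge\frac{\pi(N)}{100}\qquad\text{for}\quad q^{0.49}\le N\le q .
$$
In particular, the least prime $p$ for which $p+a$ has a prescribed quadratic character is at most $q^{0.49}$.
\end{cor}

Closer to the exponent $1/2$, the exceptional primes are nearly as sparse as the squares.

\begin{theorem}\label{thm:sparse}
For each $\varepsilon>0$ there is $\delta>0$ such that for all but $O_\varepsilon(Q^{1/2+\varepsilon})$ primes $q\le Q$, every non-principal $\chi$ modulo $q$ and every $a$ coprime to $q$,
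$$
|S_a(q;N)|\le(1-\delta)N\qquad\text{for}\quad q^{1/2-\delta}\le N\le q .
$$
\end{theorem}

These results fall short of the expected truth in two respects. The saving is a constant factor rather than a power of $q$, and we do not show that the exceptional set is finite. The exceptional set is needed only for the Legendre symbol.

Two kinds of sums enter the proof. The first are the linear sums
$$
\sum_{d\le D}\Bigl|\sum_{m\le N/d}\chi(dm+a)\Bigr|,
$$
which for $N\le q^{1/2}$ the method of Burgess and Karatsuba controls up to about $D=N^2q^{-1/2}$ (Lemma~\ref{lem:linear}). An upper bound sieve then deals with all characters of order at least $3$. For the Legendre symbol one meets the parity problem~\cite{Bom}: linear sums do not prevent $\chi(n+a)$ from imitating $\pm\mu(n)$ on the integers without small prime factors. To exclude this we use the bilinear sums
\begin{equation}\label{eq:bilinear}
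\sum_{m}\Bigl|\sum_{v}\leg{vm+a}\Bigr|,
\end{equation}
in which $m$ takes fewer than $q^{1/2}$ values. They lead us to count the residues $x$ for which the Legendre symbols of $x+v_1,\dots,x+v_\ell$ follow a given pattern. Weil's theorem gives $2^{-\ell}q+O(\ell q^{1/2})$ for this number, and so never shows that it is below $q^{1/2}$.

Our main tool, Lemma~\ref{lem:pattern}, shows that for fixed integers $v_1,\dots,v_\ell$ and most primes $q$, the number is $O(\ell2^{-\ell}q)$ as long as $2^\ell\le q^{2/3-\varepsilon}$. We work on $C\times C$, where $C$ is the curve $y_i^2=T+v_i$. As in the proof of Weil's bound by Mattuck and Tate~\cite{MT}, we apply the Riemann--Roch theorem to a divisor involving the graph of Frobenius. The divisor is built from a class of the type introduced by Vojta~\cite{Voj}, whose ampleness is proved in characteristic zero. A pattern which is too frequent modulo $q$ then forces a high power of $q$ to divide a fixed nonzero determinant. Passing from characteristic zero to almost all primes by means of such an integer is a familiar device; see for example~\cite{BGKS}. For comparison, Cochrane~\cite{Coch} has recently shown by Stepanov's method, for every prime $q$, that $\chi$ is not constant on a sumset whose two summands have at least $10q^{2/5}$ elements. The sets in~\eqref{eq:bilinear} are much smaller, since the product of their sizes is at most $N$.

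This argument saves only a constant factor in~\eqref{eq:bilinear}, which would be lost in Vaughan's identity. We use instead a sieve identity in which the composite numbers carry only slightly more weight than the primes (Lemma~\ref{lem:identity}).

\section{Preliminaries}

The letters $p$ and $q$ denote primes. We write $P^-(n)$ for the least prime factor of $n>1$, $\tau$ for the divisor function and $\mu$ for the M\"obius function. We put $L=\log N$, $x^+=\max(x,0)$ and $\log^+x=(\log x)^+$, and $\log_2$ is the logarithm to base $2$. Implied constants and the terms $o(1)$ may depend on parameters described as fixed, but are uniform in $\chi$ and $a$. By Chebyshev's estimates,
\begin{equation}\label{eq:unweight}
S_a(q;N)=L\sum_{p\le N}\chi(p+a)+o(N).
\end{equation}

The following is Karatsuba's theorem~\cite{Kar}.

\begin{lemma}\label{lem:Kar}
For fixed $\varepsilon>0$ there is $\delta>0$ such that for $q^{1/2+\varepsilon}\le N\le q$,
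$$\sum_{p\le N}\chi(p+a)\ll Nq^{-\delta}.$$
\end{lemma}

We need the usual consequence of Weil's bound; see~\cite{Burg} or~\cite[Section~12.4]{IK}.

\begin{lemma}\label{lem:moment}
For a fixed integer $h\ge1$ and $1\le V<q$,
$$
\sum_{x=1}^q\Bigl|\sum_{v\le V}\chi(x+v)\Bigr|^{2h}\ll qV^h+q^{1/2}V^{2h}.
$$
\end{lemma}

For $Y>0$ let
$$
\Lambda_Y(n)=\sum_{d\mid n}\mu(d)\log^+(Y/d).
$$
If $v$ is a prime not dividing $m$, then
\begin{equation}\label{eq:rec}
\Lambda_Y(vm)=\Lambda_Y(m)-\Lambda_{Y/v}(m).
\end{equation}
The next estimate is due to Graham~\cite{Gra}.

\begin{lemma}\label{lem:Graham}
For $1\le Y\le Z\le N$,
$$\sum_{n\le N}\Lambda_Y(n)\Lambda_Z(n)=N\log Y+O(N).$$
\end{lemma}

\begin{lemma}\label{lem:rough}
For fixed $0<u\le1/2$, the number of $1<n\le N$ with $P^-(n)>N^u$ is at most $(0.57/u+o(1))N/L$.
\end{lemma}

\begin{proof}
By~\cite[Theorem~7.11]{MV} this number is asymptotic to $\omega(1/u)N/(uL)$. Here $\omega$ is Buchstab's function, which satisfies $t\omega(t)=1+\log(t-1)$ for $2\le t\le3$ and $(t\omega(t))'=\omega(t-1)$ for $t\ge3$. The maximum of $1+\log(t-1)-0.57t$ is $-\log0.57-0.57<0$. Hence $\omega\le0.57$ on $[2,3]$, and the differential equation extends this bound to each subsequent unit interval.
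\end{proof}

\section{Burgess Bounds on Average}

Estimates of the following kind are due to Karatsuba~\cite{Kar}; see also Friedlander and Iwaniec~\cite{FI}. We include a proof of the form we need.

\begin{lemma}\label{lem:linear}
Fix $1/4<\nu<1/2$ and $0<\vartheta<2-1/(2\nu)$. There is $\delta>0$ such that for $q^\nu\le N\le q^{1-\nu}$,
$$
\sum_{d\le N^\vartheta}\ \max_{y\le N/d}\Bigl|\sum_{m\le y}\chi(dm+a)\Bigr|\ll N^{1-\delta}.
$$
\end{lemma}

\begin{proof}
We may suppose that $q$ is large. Since $q^{1/2}\le N^{1/(2\nu)}$ and $(1-\nu)(2-1/(2\nu))\le1/2$, there is a fixed $\varepsilon>0$ with
$$N^\vartheta\le q^{-\varepsilon}\min(N^2q^{-1/2},q^{1/2}).$$
It suffices to bound the part $\Sigma$ of the sum with $K/2<d\le K$, where $1\le K\le N^\vartheta$. Put $M=2N/K$, so that
\begin{equation}\label{eq:M}
M\ge q^\varepsilon\left(q^{1/2}N^{-1}+Nq^{-1/2}\right)\ge q^\varepsilon .
\end{equation}
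Let $V=\lfloor q^{\varepsilon/4}\rfloor$ and $U=\lfloor M/V^2\rfloor$. Replacing $m$ by $m+uv$, with $U<u\le2U$ and $1\le v\le V$, changes each inner sum by $O(M/V)$. On averaging over $u$ and $v$ we get
$$
\Sigma\ll\frac1{UV}\sum_{x=1}^q\rho(x)\Bigl|\sum_{v\le V}\chi(x+v)\Bigr|+\frac NV,
$$
where $\rho(x)$ counts the solutions of $dm+a\equiv xdu\pmod q$ with $d\le K$, $m\le M$ and $U<u\le2U$. Clearly $\sum_x\rho(x)\le2NU$.

The sum $\sum_x\rho(x)^2$ counts pairs of triples $(d,m,u)$, $(d',m',u')$ with
$$
t+as\equiv0\pmod q,\qquad s=d'u'-du,\quad t=dd'(mu'-m'u).
$$
Here $|s|\le2KU<q$ and $t\ll N^2$. If $t=0$, then $s=0$, and by the divisor bound each first triple leaves $q^{o(1)}$ choices for the second.

There are $O(KU(1+N^2/q))$ possible pairs $(s,t)$ with $t\ne0$. Each gives $q^{o(1)}$ choices for $d$, $d'$ and $w=mu'-m'u$. Once $u$ is also chosen, $u'$ is determined by $s$. The equation $mu'-m'u=w$ requires $(u,u')\mid w$ and fixes $m$ modulo $u/(u,u')$, so it has at most $1+M(u,w)/U$ solutions. The sum of this over $u$ is $O(M\tau(|w|))$. Altogether
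$$
\sum_{x=1}^q\rho(x)^2\le NU(1+N^2/q)q^{o(1)}.
$$

Fix $h$ with $V^h\ge q^{1/2}$. By H\"older's inequality and Lemma~\ref{lem:moment},
\begin{align*}
\Sigma&\ll\frac1{UV}\Bigl(\sum_x\rho(x)\Bigr)^{1-1/h}\Bigl(\sum_x\rho(x)^2\Bigr)^{1/(2h)}\bigl(q^{1/2}V^{2h}\bigr)^{1/(2h)}+\frac NV\\
&\ll N\left(\frac{q^{1/2}N^{-1}+Nq^{-1/2}}{U}\right)^{1/(2h)}q^{o(1)}+\frac NV .
\end{align*}
The quotient in brackets is $O(q^{-\varepsilon/2})$ by~\eqref{eq:M}, which proves the lemma.
\end{proof}

\section{Patterns of Legendre Symbols}

Throughout this section $\ell\ge3$, $J=2^\ell\le Q$, and $\cB=\{v_1,\dots,v_\ell\}$ is a set of $\ell$ integers in $[1,Q]$. For a prime $q>Q$ let
$$
R_q(\cB)=\max_{\sigma_1,\dots,\sigma_\ell=\pm1}\#\left\{x\in\F_q:\ \leg{x+v_i}=\sigma_i\ \text{ for }1\le i\le\ell\right\}.
$$
We bound $R_q(\cB)$ on average over $q$ in Lemma~\ref{lem:pattern}. We use the Riemann--Roch theorem, the adjunction formula, the Hodge index theorem and the Nakai--Moishezon criterion for surfaces~\cite[Section~V.1]{Har}. We also use Kodaira's vanishing theorem~\cite[Remark~III.7.15]{Har}: if $X$ is a smooth complex projective surface and $D-K_X$ is ample, then $h^1(D)=h^2(D)=0$.

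\subsection{An ample divisor}

Let $C$ be a smooth projective curve of genus $g\ge1$ over an algebraically closed field. On $X=C\times C$ let $F_1$ and $F_2$ be fibres of the first and second projections, let $\Delta$ be the diagonal and put $\Theta=\Delta-F_1-F_2$. Writing $\equiv$ for numerical equivalence, we have
$$
F_1\cdot F_2=1,\quad F_i^2=F_i\cdot\Theta=0,\quad\Theta^2=-2g,\quad K_X\equiv(2g-2)(F_1+F_2).
$$
The following is a version of a result of Vojta~\cite{Voj}; see also Rabindranath~\cite{Rab}.

\begin{lemma}\label{lem:ample}
If the ground field is $\C$, then $A=cF_1+F_2-\Theta$ is ample for every integer $c\ge2g$.
\end{lemma}

\begin{proof}
We have $A^2=2c-2g>0$, so it suffices to show that $A\cdot Z>0$ for every irreducible curve $Z$ on $X$. This is clear for fibres. Otherwise $x=Z\cdot F_1$ and $y=Z\cdot F_2$ are positive integers. The normalisation of $Z$ maps to the second factor with degree $y$, so the adjunction and Hurwitz formulas give
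$$
Z^2+(2g-2)(x+y)=2p_a(Z)-2\ge(2g-2)y .
$$
The class $Z_0=Z-yF_1-xF_2$ is orthogonal to $F_1$ and $F_2$, and
$$-Z_0^2=2xy-Z^2\le2xy+(2g-2)x.$$
By the Hodge index theorem,
$$
(\Theta\cdot Z)^2=(\Theta\cdot Z_0)^2\le2g\bigl(2xy+(2g-2)x\bigr)\le2cxy+c^2x^2<(cx+y)^2 .
$$
Hence $A\cdot Z=cx+y-\Theta\cdot Z>0$.
\end{proof}

The Hurwitz formula needs separability, so this proof does not apply to the graph of Frobenius in positive characteristic.

\subsection{An integer matrix}

Consider the ring
$$
\cA=\Z[T,y_1,\dots,y_\ell]/(y_1^2-T-v_1,\dots,y_\ell^2-T-v_\ell).
$$
It has the $\Z$-basis $T^iy_S$, where $i\ge0$, $S\subseteq\{1,\dots,\ell\}$ and $y_S=\prod_{j\in S}y_j$. Let $\cA_e$ be the span of the basis elements with $2i+\#S\le e$.

Put $f=\prod_i(T+v_i)$ and $f_i=f/(T+v_i)$. Since $(1+4x)^{1/2}\in\Z[[x]]$, the formulas
$$
\varphi(T)=T+4fs,\qquad\varphi(y_i)=y_i(1+4f_is)^{1/2}
$$
define a ring homomorphism $\varphi:\cA\to\cA[[s]]$. Set
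$$e_1=\ell J+\ell-1,\qquad e_2=\ell+1,$$
and let $\cM$ be the integer matrix, in the monomial bases, of the map
$$
\cA_{e_1}\otimes\cA_{e_2}\to\cA[s]/(s^J),\qquad\alpha\otimes\beta\mapsto\alpha\varphi(\beta).
$$
We omit its zero rows, so that $\cM$ is finite.

\begin{lemma}\label{lem:height}
Every minor of $\cM$ has absolute value at most $Q^{O(\ell^3J^4)}$.
\end{lemma}

\begin{proof}
Let $\varrho=\frac18(Q+1)^{-\ell}$, and on $\cA[[s]]$ define
$$
\Bigl\|\sum c_{i,S,j}T^iy_Ss^j\Bigr\|=\sum|c_{i,S,j}|(Q+1)^{\#S/2}\varrho^j .
$$
This is submultiplicative, because $\|T+v_i\|\le Q+1=\|y_i\|^2$. Both $\|4fs\|$ and $\|4f_is\|$ are at most $1/2$, so $\|\varphi(T)\|\le2$ and $\|\varphi(y_i)\|\le2(Q+1)^{1/2}$. For basis elements $\alpha\in\cA_{e_1}$ and $\beta\in\cA_{e_2}$ it follows that
$$\|\alpha\varphi(\beta)\|\le2^{\ell+1}(Q+1)^\ell.$$
Hence the absolute values of the entries in any column of $\cM$ have sum at most $\varrho^{-J}2^{\ell+1}(Q+1)^\ell=Q^{O(\ell J)}$. The rank of $\cA_e$ is at most $(e+1)J$, so there are $O(\ell^2J^3)$ columns. Hadamard's inequality completes the proof.
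\end{proof}

Now let $\K$ be $\C$, or an algebraic closure of $\F_q$ with $q>Q$. The $v_i$ are distinct in $\K$. By Kummer theory $\cA\otimes\K$ is a domain, whose fraction field is Galois over $\K(T)$ with group $\{\pm1\}^\ell$. At most one $y_i$ vanishes at any point, so the corresponding affine curve is smooth. Let $C$ be its smooth projective completion.

The map $T$ has degree $J$. It is ramified exactly over $-v_1,\dots,-v_\ell$ and $\infty$, always with index $2$. So in every case
\begin{equation}\label{eq:genus}
2g-2=(\ell-3)J/2 .
\end{equation}
Let $P_\infty$ be the sum of the $J/2$ points above $\infty$, and on $X=C\times C$ let
$$
D=e_1(P_\infty\times C)+e_2(C\times P_\infty)-J\Delta .
$$

\begin{lemma}\label{lem:kernel}
The kernel of $\cM$ over $\K$ has dimension $h^0(D)$.
\end{lemma}

\begin{proof}
The polar divisors of $T$ and $y_i$ are $2P_\infty$ and $P_\infty$. The space $H^0(C,eP_\infty)$ lies in $\cA\otimes\K$ and is stable under the Galois group, so it is the sum of its intersections with the eigenspaces $\K[T]y_S$. It therefore equals $\cA_e\otimes\K$. By the K\"unneth formula, $H^0(X,D)$ consists of the elements of $\cA_{e_1}\otimes\cA_{e_2}\otimes\K$ which vanish to order at least $J$ along $\Delta$.

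Modulo $s$, the map $\alpha\otimes\beta\mapsto\alpha\varphi(\beta)$ is restriction to $\Delta$. Hence it extends to a local homomorphism of discrete valuation rings $\cO_{X,\Delta}\to\K(C)[[s]]$. This sends $1\otimes T-T\otimes1$ to $4fs$, which has order one, so it preserves orders of vanishing. The lemma follows.
\end{proof}

\subsection{Reduction modulo $q$}

\begin{lemma}\label{lem:drop}
For every prime $Q<q\le2Q$,
$$
\operatorname{rank}_\Q\cM-\operatorname{rank}_{\F_q}\cM\ge J^2R_q(\cB)-3\ell JQ .
$$
\end{lemma}

\begin{proof}
By~\eqref{eq:genus} and the choice of $e_1$ and $e_2$, in either characteristic
\begin{equation}\label{eq:DK}
D-K_X\equiv J(cF_1+F_2-\Theta),\qquad c=\ell J/2\ge2g .
\end{equation}
The Euler characteristic of $D$ is
$$\xi=(g-1)^2+\tfrac12D\cdot(D-K_X),$$
which depends only on $\ell$. Over $\C$, Lemma~\ref{lem:ample} and Kodaira's theorem give $h^0(D)=\xi$. By Lemma~\ref{lem:kernel} it remains to show that in characteristic $q$,
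\begin{equation}\label{eq:jump}
h^0(D)\ge\xi+J^2R_q(\cB)-3\ell JQ .
\end{equation}

Choose signs $\sigma_i$ attaining the maximum in $R_q(\cB)$. Let $\Gamma\subset X$ be the graph of the morphism of degree $q$ given by
$$
(T,y_1,\dots,y_\ell)\mapsto(T^q,\sigma_1y_1^q,\dots,\sigma_\ell y_\ell^q).
$$
Then $\Gamma\cong C$, $\Gamma\ne\Delta$, $\Gamma\cdot F_1=1$ and $\Gamma\cdot F_2=q$. If $x\in\F_q$ has the chosen pattern, then there are $J$ points of $C$ above $x$, and by Euler's criterion each has $y_i^q=\sigma_iy_i$. These are fixed points, so $\Gamma\cdot\Delta\ge JR_q(\cB)$. Since $J\le Q$ and $q\le2Q$, we obtain
\begin{equation}\label{eq:DG}
D\cdot\Gamma\le\tfrac12Je_1+\tfrac12Je_2q-J^2R_q(\cB)\le3\ell JQ-J^2R_q(\cB).
\end{equation}

The exact sequence $0\to\cO(D-\Gamma)\to\cO(D)\to\cO_\Gamma(D)\to0$ shows that the Euler characteristic of $D-\Gamma$ is $\xi-D\cdot\Gamma+g-1$. By~\eqref{eq:DK} we have $(K_X-D+\Gamma)\cdot F_1=1-J<0$. Effective divisors meet $F_1$ nonnegatively, so $h^2(D-\Gamma)=0$ by Serre duality. Therefore
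$$
h^0(D)\ge h^0(D-\Gamma)\ge\xi-D\cdot\Gamma,
$$
and~\eqref{eq:jump} follows from~\eqref{eq:DG}.
\end{proof}

\begin{lemma}\label{lem:pattern}
With an absolute implied constant,
$$
\sum_{Q<q\le2Q}\bigl(R_q(\cB)-3\ell2^{-\ell}Q\bigr)^+\ll\ell^34^\ell .
$$
\end{lemma}

\begin{proof}
Let $H$ be a nonzero minor of $\cM$ of order $\operatorname{rank}_\Q\cM$. If the rank of $\cM$ drops by $t_q$ modulo $q$, then the corresponding square submatrix has corank at least $t_q$ modulo $q$, and its Smith normal form shows that $q^{t_q}\mid H$. By Lemma~\ref{lem:height},
$$
\sum_{Q<q\le2Q}t_q\le\frac{\log|H|}{\log Q}\ll\ell^3J^4 .
$$
Since $t_q\ge0$, the result follows from Lemma~\ref{lem:drop} on dividing by $J^2$.
\end{proof}

\section{Bilinear Character Sums}

The inner sum in~\eqref{eq:bilinear} is, up to sign, a sum of Legendre symbols of $x+v$ with $x\equiv am^{-1}\pmod q$. We show that few residues $x$ make such a sum close to its trivial bound.

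\begin{lemma}\label{lem:bilinear}
Fix $1/2<\lambda<2/3$ and $0<b<1$. Let $\cV$ be a set of at least $(\log Q)^3$ integers in $[1,Q]$. For all but at most $Q^{3\lambda-1+o(1)}$ primes $Q<q\le2Q$, the number $E_q$ of $x\in\F_q$ with
\begin{equation}\label{eq:biased}
\Bigl|\sum_{v\in\cV}\leg{x+v}\Bigr|>b\,\#\cV
\end{equation}
satisfies
$$E_q\le Q^{1-\lambda\log_2(1+b)+o(1)}.$$
Both bounds are uniform in $\cV$.
\end{lemma}

\begin{proof}
Let $Q$ be large and $\ell=\lfloor\lambda\log_2Q\rfloor$. Let $\overline R_q$ be the average of $R_q(\cB)$ over the $\ell$-element subsets $\cB$ of $\cV$. The function $x\mapsto x^+$ is convex, so Lemma~\ref{lem:pattern} also holds with $\overline R_q$ in place of $R_q(\cB)$. Hence
\begin{equation}\label{eq:Rbar}
\overline R_q\le4\ell2^{-\ell}Q
\end{equation}
for all but $O(\ell^28^\ell/Q)$ primes $Q<q\le2Q$.

Suppose that $x$ satisfies~\eqref{eq:biased}. At most one of the symbols vanishes, so one of the two signs is taken at least $\frac12(1+b)\#\cV-\frac12$ times. The proportion of sets $\cB$ on which all the symbols have this sign is at least
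$$
\left(\frac{1+b}2-\frac\ell{\#\cV}\right)^\ell\ge\frac12\left(\frac{1+b}2\right)^\ell .
$$
For each $\cB$, at most $2R_q(\cB)$ residues $x$ have a constant pattern on $\cB$. Counting pairs $(x,\cB)$ gives $\overline R_q\ge\frac14E_q2^{-\ell}(1+b)^\ell$. So~\eqref{eq:Rbar} implies $E_q\le16\ell Q(1+b)^{-\ell}$, as required.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:sparse}}

\subsection{Characters of order at least three}

\begin{lemma}\label{lem:complex}
If $q$ is sufficiently large, $\chi^2$ is non-principal and $q^{0.49}\le N\le q$, then $|S_a(q;N)|\le0.76N$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Kar} and~\eqref{eq:unweight} we may suppose that $N\le q^{0.51}$. Choose $|\theta|=1$ so that $\theta\sum_{p\le N}\chi(p+a)=\beta\pi(N)$ with $\beta\ge0$, and let
$$G(n)=\bigl(1+\operatorname{Re}\theta\chi(n+a)\bigr)^2.$$
With at most one exception among the $n\le N$,
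$$
G(n)=\tfrac32+2\operatorname{Re}\theta\chi(n+a)+\tfrac12\operatorname{Re}\theta^2\chi^2(n+a).
$$
Take $Y=N^{47/96}$. We expand $\Lambda_Y^2$ and apply Lemma~\ref{lem:linear} to $\chi$ and $\chi^2$, with $\nu=0.49$ and $\vartheta=47/48<48/49$. Together with Lemma~\ref{lem:Graham} this gives
$$
\sum_{n\le N}G(n)\Lambda_Y(n)^2=\left(\tfrac32+o(1)\right)N\log Y .
$$
As $\Lambda_Y(p)=\log Y$ for $p>Y$, Cauchy's inequality yields
$$
(1+\beta)^2\pi(N)\le\sum_{p\le N}G(p)\le\left(\tfrac{144}{47}+o(1)\right)\pi(N).
$$
Since $144/47<1.76^2$, the lemma follows from~\eqref{eq:unweight}.
\end{proof}

\subsection{A sieve identity}

From now on $\chi$ is the Legendre symbol. Fix $1/4<\nu<1/2$, $1/2<\lambda<2/3$ and
$$
0<r<u_1<\dots<u_k\le\tfrac12,\qquad0<b_1<\dots<b_k<b_{k+1}=1,
$$
subject to
\begin{equation}\label{eq:cond1}
u_1-r>\frac1{2\nu}-1
\end{equation}
and
\begin{equation}\label{eq:cond2}
1-\lambda\log_2(1+b_i)<\nu(1-u_i),\qquad1\le i\le k .
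\end{equation}
Let $Q$ be large, $Q<q\le2Q$ and $q^\nu\le N\le q^{1-\nu}$. Put
$$
Y=N^r,\qquad Z=N^{u_1},\qquad W(n)=\mu(n)\Lambda_Y(n)\Lambda_Z(n).
$$
A star on a sum restricts it to composite $n$.

\begin{lemma}\label{lem:identity}
We have
$$
r(1-u_1)L\,S_a(q;N)=-\sideset{}{^*}\sum_{n\le N}W(n)\chi(n+a)+o(NL).
$$
\end{lemma}

\begin{proof}
For $n>1$ we have $\Lambda(n)=\sum_{d\mid n}\mu(d)\log(n/(dZ))$. If $n$ is squarefree, then $\mu(d)=\mu(n)\mu(n/d)$, so the terms with $n/d\le Z$ add up to $-\mu(n)\Lambda_Z(n)$. Thus the function
$$w(n)=\sum_{d\mid n}\mu(d)\log^+\frac n{dZ}$$
equals $\Lambda(n)+\mu(n)\Lambda_Z(n)$ for squarefree $n>1$. Also $w(1)=0$ and $w(p)=\log^+(p/Z)$. Consider
$$
\Sigma=\sum_{n\le N}\mu^2(n)w(n)\Lambda_Y(n)\chi(n+a).
$$
The composite $n$ contribute the starred sum in the statement. By~\eqref{eq:unweight} and Chebyshev's estimates, the primes contribute
$$
rL\sum_{p\le N}\log^+(p/Z)\chi(p+a)=r(1-u_1)L\,S_a(q;N)+o(NL).
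$$

It remains to show that $\Sigma=o(NL)$. By~\eqref{eq:cond1} we may fix $\kappa>0$ with
$$\vartheta=1-u_1+r+2\kappa<2-1/(2\nu).$$
Write $\mu^2(n)=\sum_{e^2\mid n}\mu(e)$. The terms with $e>N^\kappa$ contribute at most $N^{1-\kappa+o(1)}$. In the rest we expand $w$ and $\Lambda_Y$ as sums over divisors $d\le N/Z$ and $d'\le Y$. Then $n$ runs over the multiples of $h=[d,d',e^2]\le N^\vartheta$, with the monotone weight $\log^+(n/(dZ))$. Each $h$ arises at most $\tau(h)^3$ times. By partial summation these terms contribute at most
$$
N^{o(1)}\sum_{h\le N^\vartheta}\ \max_{y\le N/h}\Bigl|\sum_{m\le y}\chi(hm+a)\Bigr|,
$$
which is $o(N)$ by Lemma~\ref{lem:linear}.
\end{proof}

\subsection{The sum over composite numbers}

For $n>1$ let $b(n)=b_i$, where $i$ is the least index with $P^-(n)\le N^{u_i}$. If there is no such index, let $b(n)=1$.

\begin{lemma}\label{lem:composite}
For all but at most $Q^{3\lambda-1+o(1)}$ primes $Q<q\le2Q$, and for all $a$ coprime to $q$ and all $q^\nu\le N\le q^{1-\nu}$,
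$$
\Bigl|\sideset{}{^*}\sum_{n\le N}W(n)\chi(n+a)\Bigr|\le\sideset{}{^*}\sum_{n\le N}b(n)|W(n)|+o(NL).
$$
\end{lemma}

\begin{proof}
Put $z=\exp(\sqrt{\log Q})$, $\eta=(\log Q)^{-20}$ and $V_j=z(1+\eta)^j$. For each $j\ge0$ with $V_j\le Q^{1/2}$, let $\cV_j$ be the set of primes in $(V_j,V_{j+1}]$. There are $O((\log Q)^{21})$ such sets. By the prime number theorem with the classical error term, each has at least $(\log Q)^3$ elements. We apply Lemma~\ref{lem:bilinear} to every pair $(\cV_j,b_i)$ with $i\le k$, and discard all the exceptional primes. The discarded set has at most $Q^{3\lambda-1+o(1)}$ elements and does not depend on $a$ or $N$. Let $q$ be any remaining prime.

For each $j$ with $V_j<N^{u_k}$ define
$$
\cN_j=\{vm:\ v\in\cV_j,\ 1<m\le N/V_{j+1},\ P^-(m)>V_{j+1}\}.
$$
These are disjoint sets of composite numbers up to $N$.

We first treat the composite $n\le N$ which lie in no $\cN_j$. If $b(n)=1$ the trivial bound suffices, and if $n$ is not squarefree then $W(n)=0$. Every other such $n$ has a prime factor $v\le z$, or has two prime factors in the same $\cV_j$, or exceeds $N/(1+\eta)$. By~\eqref{eq:rec} and Lemma~\ref{lem:Graham}, the sum of $\Lambda_Y(n)^2$ over squarefree $n$ of the first kind is at most
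$$
\sum_{p\le z}\ \sum_{m\le N/p}\bigl(\Lambda_Y(m)-\Lambda_{Y/p}(m)\bigr)^2\ll N\sum_{p\le z}\frac{\log p}p\ll NL^{1/2}.
$$
By Cauchy's inequality and Lemma~\ref{lem:Graham}, they contribute $O(NL^{3/4})$ to $\sum|W(n)|$. The number of $n$ of the other two kinds is
$$
\ll N\sum_j\Bigl(\sum_{v\in\cV_j}\frac1v\Bigr)^2+\eta N\ll\eta NL .
$$
Since $|W(n)|\le L^2\tau(n)^2$ and $\sum_{n\le N}\tau(n)^4\ll NL^{15}$, they contribute $O(\eta^{1/2}NL^{10})=O(N)$.

Now consider one set $\cN_j$, and let $i$ be the least index with $V_j<N^{u_i}$. Then $b(n)\ge b_i$ on $\cN_j$. The residues $am^{-1}$ with $m\le N$ are distinct modulo $q$. So by Lemma~\ref{lem:bilinear} and~\eqref{eq:cond2} there is a fixed $\kappa>0$ such that
\begin{equation}\label{eq:goodm}
\Bigl|\sum_{v\in\cV_j}\chi(vm+a)\Bigr|=\Bigl|\sum_{v\in\cV_j}\chi(am^{-1}+v)\Bigr|\le b_i\,\#\cV_j
\end{equation}
for all but $O(N^{1-u_i-\kappa})$ values of $m$. As $\#\cV_j\ll N^{u_i}$, the excluded values contribute at most $N^{1-\kappa+o(1)}$, even after summing over $j$.

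By~\eqref{eq:rec}, if $P^-(m)>V_{j+1}$ and $v,v'\in\cV_j$, then
$$W(vm)-W(v'm)\ll\eta L\tau(m)^2 .$$
Hence, for the $m$ in the definition of $\cN_j$ which satisfy~\eqref{eq:goodm},
$$
\Bigl|\sum_{v\in\cV_j}W(vm)\chi(vm+a)\Bigr|\le\sum_{v\in\cV_j}\Bigl(b_i|W(vm)|+O\bigl(\eta L\tau(vm)^2\bigr)\Bigr).
$$
Summed over $m$ and $j$, the error terms give $O(\eta NL^4)$. This proves the lemma.
\end{proof}

\subsection{Completing the proofs}

By Cauchy's inequality and Lemma~\ref{lem:Graham},
$$
\sum_{n\le N}|W(n)|\le\bigl(\sqrt{ru_1}+o(1)\bigr)NL .
$$
If $P^-(n)>Z$, then $|W(n)|=\mu^2(n)ru_1L^2$. So Lemma~\ref{lem:rough} gives
$$
\sum_{\substack{1<n\le N\\P^-(n)>N^{u_i}}}|W(n)|\le\left(\frac{0.57ru_1}{u_i}+o(1)\right)NL,
$$
while the prime number theorem gives $\sum_{p\le N}b(p)|W(p)|=(ru_1+o(1))NL$. Note that
$$b(n)=b_1+\sum_{\substack{1\le i\le k\\P^-(n)>N^{u_i}}}(b_{i+1}-b_i).$$
We insert these estimates in Lemmas~\ref{lem:identity} and~\ref{lem:composite} and divide by $rNL$. For all but at most $Q^{3\lambda-1+o(1)}$ primes $Q<q\le2Q$, this yields
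\begin{equation}\label{eq:final}
\frac{|S_a(q;N)|}N\le\frac{B-u_1}{1-u_1}+o(1),\qquad B=b_1\sqrt{\frac{u_1}r}+0.57u_1\sum_{i=1}^k\frac{b_{i+1}-b_i}{u_i},
\end{equation}
uniformly in $a$ and in $q^\nu\le N\le q^{1-\nu}$. For $q^{1-\nu}\le N\le q$ we have $S_a(q;N)=o(N)$ by Lemma~\ref{lem:Kar}. It remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\nu=0.49$, $\lambda=0.663$, $r=5/48$, $k=4$ and the values of $u_i$ and $b_i$ in the table. The fourth column is rounded up and the fifth is rounded down.
$$
\begin{array}{c|c|c|c|c}
i&u_i&b_i&1-\lambda\log_2(1+b_i)&\nu(1-u_i)\\\hline
1&1/8&0.82&0.4273&0.4287\\
2&1/6&0.86&0.4065&0.4083\\
3&1/5&0.89&0.3912&0.3920\\
4&1/4&0.94&0.3662&0.3675
\end{array}
$$
Thus~\eqref{eq:cond2} holds, and~\eqref{eq:cond1} reads $1/48>1/49$. We have
$$
B=0.82\sqrt{6/5}+\frac{0.57\cdot0.99}8<0.969,\qquad\frac{B-u_1}{1-u_1}<0.965,
$$
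and $3\lambda-1=0.989$. Let $\cE$ be the union of the exceptional sets as $Q$ runs over the powers of $2$, together with finitely many small primes. The theorem follows from~\eqref{eq:final} and Lemma~\ref{lem:complex}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:least}]
At most one prime $p\le q$ has $q\mid p+a$. By Theorem~\ref{thm:main} and~\eqref{eq:unweight}, for $q\notin\cE$ each sign is therefore taken by at least $(0.015-o(1))\pi(N)$ primes $p\le N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
We may suppose that $\varepsilon<1/2$. Take $\lambda=1/2+\varepsilon/4$ and $k=1$. Since $1-\lambda<1/2$, we can choose a small $u_1>0$ and $b_1<1$ close to $1$ with
$$1-\lambda\log_2(1+b_1)<(1-u_1)/2 .$$
Next choose $r<u_1$ so close to $u_1$ that $B=b_1\sqrt{u_1/r}+0.57(1-b_1)<1$. Finally choose $0.49\le\nu<1/2$ so close to $1/2$ that~\eqref{eq:cond1} and~\eqref{eq:cond2} hold. The constant in~\eqref{eq:final} is then less than $1$, and $3\lambda-1<1/2+\varepsilon$. Summing over dyadic ranges and using Lemma~\ref{lem:complex}, we obtain the theorem for any sufficiently small $\delta>0$.
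\end{proof}

\end{document}
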